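# Exact crossover from ground-state to excited-state criticality in random anyon chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly disordered anyon chains are predicted to have different critical exponents in their ground states and in their excited states. We derive the crossover between the two from the Hamiltonian, for the Fibonacci chain and for every $SU(2)_k$ chain with $k+2\ge5$ prime. For $N\ll W^{1/3}$ anyons at disorder strength $W$, we prove that an exact eigenstate drawn with its Boltzmann weight is, with high probability, close to a tree state of an explicit decimation process. Solving this process at every temperature gives the full distribution of the end-to-end correlation and its universal scaling function. For the Fibonacci chain we also obtain all moments of the end-to-end and bulk correlations.

## I. Introduction

The ground states of random anyon chains are governed by infinite-randomness fixed points, at which energy and length are related by $-\ln E\sim L^\psi$ [1–5]. The excited-state real-space renormalization group (RSRG-X) [6] predicts that highly excited eigenstates are also critical, with a different exponent. This regime is called a quantum critical glass [7]. For Fibonacci anyons, $\psi$ changes from $1/2$ or $1/3$ to $1/(2+\varphi)$, where $\varphi$ is the golden ratio.

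Kang, Potter and Vasseur [8] found that this change occurs through a universal crossover. Their derivation makes three approximations. Eigenstates are replaced by RSRG-X tree states. Boltzmann weights are replaced by independent weights at the nodes of the tree. The typical correlation is estimated by the typical coupling between surviving anyons. They left mean correlations and higher levels $k$ open. Ware, Abanin and Vasseur [9] later argued that resonances destroy the tree states beyond a length that grows with the disorder. A statement about exact eigenstates should therefore come with a range of lengths.

In this paper we remove all three approximations within such a range. We prove that the decimation rules describe exact, Boltzmann-sampled eigenstates, including their exponentially small end-to-end correlations. We then compute the distribution of these correlations along the crossover. To our knowledge, neither result was previously available.

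Several ingredients come from earlier work. The decimation rules are those of Refs. [2–4,7]. A sharp switch from energy to entropy sampling was proposed in Ref. [7] and used as an approximation in Ref. [8]. Our generating function follows Fisher and Young [10], who solved the Ising ground state, where only second-order decimations occur. Our perturbative step is a local Schrieffer–Wolff transformation [11], iterated in the spirit of Imbrie [12].

The limit we control is a joint one, in which disorder, length and inverse temperature all diverge. It contains the whole crossover. We make no claim about infinite chains at fixed disorder.

Section II defines the model, and Sec. III relates its eigenstates to a decimation process. Section IV solves that process. Technical proofs are in the appendices.

## II. Disordered anyon chains

### A. Model

Let $k+2\ge5$ be prime and $\theta=\pi/(k+2)$. We use the integer spins $a=0,\dots,(k-1)/2$ of $SU(2)_k$. With $\theta_a=(2a+1)\theta$, their quantum dimensions are $d_a=\sin\theta_a/\sin\theta$. The chain has $N$ anyons of spin $(k-1)/2$, which is equivalent to spin $1/2$. The case $k=3$ is the Fibonacci chain.

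Let $Q_{ij}$ exchange a spin-1 line between anyons $i$ and $j$, passing in front of the anyons between them. In the fusion channel $c$ of $a\otimes b$ its eigenvalue is [4]

$$Q^c_{ab}=\frac{\cos\theta\cos\theta_c-\cos\theta_a\cos\theta_b}{\sin^22\theta},\tag{1}$$

which strictly decreases with $c$. For two bare anyons, $Q$ is the singlet projector minus its infinite-temperature average. The Hamiltonian is

$$H=-\sum_{j=1}^{N-1}J_jQ_{j,j+1}.\tag{2}$$

As in Ref. [8], the variables $\gamma_j=-\ln|J_j|$ are independent exponentials of mean $W$. The signs are either all positive (the *antiferromagnetic* chain) or independent and fair (the *mixed* chain).

We draw an eigenstate $\Psi$ of energy $E$ and total charge $c$ with probability proportional to $d_ce^{-\beta E}$. This is the Gibbs ensemble for the anyonic trace. The connected correlation in that eigenstate is $C_{ij}=\langle\Psi|Q_{ij}|\Psi\rangle$.

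### B. Decimation rules

Let $V_c$ be the isometry associated with fusing two neighboring anyons to spin $c$. The pair disappears if $c=0$. Primes refer to the shortened chain. Appendix A proves three facts.

* **(R1)** If neither $i$ nor $j$ is in the pair, $V_c^\dagger Q_{ij}V_c=Q'_{ij}$. If both are, the result is $Q^c_{ab}\neq0$. If exactly one is, the result is $B_1Q'_{ij}$, where $B_1=0$ if and only if $c=0$. For Fibonacci anyons and $c\ne0$, $B_1=-1/\varphi$.
* **(R2)** Let $Q_L,Q_R$ join the two members of a singlet to two distinct other anyons. Then $Q_LV_0$ and $Q_RV_0$ lie in channel 1 of the pair, and $V_0^\dagger Q_LQ_RV_0=B_2Q'$ with $B_2\ne0$.
* **(R3)** For three anyons with the first two in a singlet, $V_0^\dagger\{Q_{13},Q_{23}\}V_0$ is a nonzero number.

Thus fusing a strong bond $i$ to $c\neq0$ multiplies the adjacent couplings by nonzero constants. A singlet replaces three bonds by one with $J'\propto J_{i-1}J_{i+1}/J_i$. For bare anyons this proportionality constant is $1/(2\cos^2\theta)>0$.

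## III. Finite-temperature renormalization of exact eigenstates

### A. The decimation process

Set $\Gamma_T=\ln\beta$ and start with $\Lambda=0$. Repeat the following until fewer than two anyons remain.

1. Find the bond $i$ with the smallest $\gamma_i$. Put $\Gamma=\gamma_i$ and $\zeta_j=\gamma_j-\Gamma$.
2. If $\Gamma<\Gamma_T$, choose the channel of lowest energy. Otherwise choose $c\in a\otimes b$ with probability $d_c/(d_ad_b)$.
3. If $c\ne0$, keep the other $\gamma_j$. For an interior singlet, give the new bond $\zeta=\zeta_{i-1}+\zeta_{i+1}$. For a singlet at an end, delete the adjacent bond, if there is one, and add its $\zeta$ to $\Lambda$.

Signs are updated according to Sec. II B. The product of the isometries defines a tree state $\Psi_{\rm tree}$.

**Theorem 1.** *There is a constant $K$, depending only on $k$, with the following property. For all $N\ge2$, $W\ge2$ and $\beta>0$, the exact eigenstate $\Psi$ can be sampled jointly with the decimation process so that*

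$$\|\Psi-\Psi_{\rm tree}\|\le 1/W,\qquad \big|\ln|C_{1N}|+\Lambda\big|\le KN,\tag{3}$$

*except with probability at most $KN^2(N+\ln W)/W$.*

The second bound does not follow from the first, since $|C_{1N}|$ is typically far smaller than $1/W$. We have to renormalize $Q_{1N}$ together with $H$.

### B. One exact step

Consider an effective chain of $2\le n\le N$ anyons. A *local term* $h_I$ is labeled by a nonempty interval $I$ of bonds and acts on the anyons touched by $I$.

A *line term* $X_I$ is labeled by the first $l-1$ and the last $l'-1$ bonds, with $l,l'\ge1$. It is a sum of diagrams in which one spin-1 line joins the first $l$ anyons to the last $l'$ anyons, in front of the others. If $I$ contains every bond, $X_I$ is arbitrary.

We call a pair $(H,X)$ *$(M,\epsilon)$-regular* if

$$H=E_0-\sum_jJ_jQ_{j,j+1}+\sum_Ih_I,\qquad X=mQ_{1n}+\sum_IX_I,$$

with Hermitian terms satisfying $\|h_{\{j\}}\|\le\epsilon|J_j|$, $\|X_\emptyset\|\le\epsilon|m|$, and

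$$\|h_I\|\le M\prod_{j\in I}\frac{|J_j|}{M}\quad(|I|\ge2),\qquad \|X_I\|\le|m|\prod_{j\in I}\frac{|J_j|}{M}\quad(I\neq\emptyset).$$

Constants in $O(\cdot)$ depend only on $k$ in this section and in Appendix B.

**Lemma.** *Let $(H,X)$ be $(M,\epsilon)$-regular, with $\epsilon$ and $N^3\delta$ below a constant depending on $k$. Suppose that $\Omega=|J_i|\le\delta^2M$ and that $|J_j|\le\delta^8\Omega$ for $j\ne i$. Then there is an anti-Hermitian $S$, with $\|S\|=O(N\delta)$, such that $e^SHe^{-S}$ preserves the fusion channel of bond $i$. For each channel $c$, let $H'$ and $X'$ be the images of $H$ and $X$ under $A\mapsto V_c^\dagger e^SAe^{-S}V_c$.*

*(i) The spectrum of $H'$ lies within $O(\epsilon+N\delta)\Omega$ of $E_0-J_iQ^c_{ab}$.*

*(ii) If at least two anyons remain, $(H',X')$ is $(\delta^5\Omega,\,O(\epsilon+N^3\delta))$-regular, with the couplings of Sec. II B. The ratio $m'/m$ is one of finitely many nonzero constants. For an end singlet with an adjacent bond $j$, it has an extra factor $J_j/J_i$.*

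*(iii) Otherwise $X'$ is a number given by the same rule as $m'$, with relative error $O(\epsilon+N^3\delta)$.*

The proof is in Appendix B.

### C. Boltzmann sampling and proof of Theorem 1

Take $\delta=e^{-K_1N}/W$ and $\Delta=K_2N+8\ln(1/\delta)$, with large constants $K_1,K_2$. Call a run of the process *separated* if at every step $|\Gamma-\Gamma_T|\ge\Delta$ and $\zeta_j\ge\Delta$ for all $j\ne i$.

*Most runs are separated.* Condition on the signs and on the scales, positions and channels of all earlier decimations. The remaining $\zeta_j$ are then independent. Each has hazard rate (density divided by tail probability) at most $1/W$. This holds initially and is preserved by conditioning on survival. It is also preserved by adding an independent nonnegative variable, since averaging the bound "density $\le$ tail$/W$" over that variable gives the same bound for the sum.

At any one step, some other bond therefore has $\zeta_j<\Delta$ with probability at most $N\Delta/W$. Decimations occur at total rate at most $N/W$, so one falls within $\Delta$ of $\Gamma_T$ with probability at most $2N\Delta/W$. Hence a run is separated except with probability $O(N^2\Delta/W)$.

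*The lemma applies along a separated run.* The pair $(H,Q_{1N})$ is $(M,0)$-regular for every $M$. The process differs from the rules in the lemma only by dropping constants. The sum

$$\big|\ln|m|+\Lambda\big|+\sum_j\big|\ln|J_j|+\gamma_j\big|$$

therefore grows by $O(1)$ per step and stays below $K_2N$. Separation then gives $|J_j|\le\delta^8\Omega$.

After a step, all couplings are $O(\delta^8\Omega)$ and hence at most $\delta^2M'$, where $M'=\delta^5\Omega$. The error $\epsilon$ stays below $e^{O(N)}\delta$, which is small if $K_1$ is large. So the lemma can be iterated to the end of the run.

*The Boltzmann weights select the same run.* By (i), each step splits the current subspace into exact spectral subspaces of $H$, one per channel, with gaps of order $\Omega$. We sample $\Psi$ by choosing each subspace with probability proportional to its partition function. If a step is not separated, we sample directly within the current subspace.

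The anyonic dimension of subspace $c$ is a fraction $d_c/(d_ad_b)$ of that of its parent. There are two cases.

* If $\Gamma\le\Gamma_T-\Delta$, then $\beta\Omega\ge\delta^{-8}$. All channels except the lowest have total probability $O(\delta)$.
* If $\Gamma\ge\Gamma_T+\Delta$, then $\beta\Omega\le\delta^8$. Channel $c$ has probability $d_c/(d_ad_b)+O(\delta)$.

The two samplings can thus be made to agree at every step, except with probability $O(N\delta)$.

The last subspace is one-dimensional. It is spanned by $\Psi=e^{-S_1}V_{c_1}e^{-S_2}V_{c_2}\cdots$, where the subscripts count steps. This vector is within $O(N^2\delta)\le1/W$ of $\Psi_{\rm tree}$. Its correlation $C_{1N}$ is the final number $X'$ in (iii), which proves Eq. (3). ∎

On separated runs the local-node weights of Ref. [8] also agree with step 2 up to $O(\delta)$. Their asymptotic exactness in this range follows as well.

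## IV. Universal finite-temperature crossover

### A. Flow equations with lengths

We first take $N$ to be geometric, $\Pr(N)=(1-z)z^{N-1}$, with $\Lambda=0$ for $N=1$. This is the distribution of segment lengths when a fraction $1-z$ of the bonds is cut.

Given the spins $a,b$ of a pair, its channel is independent of the past:

* Below $\Gamma_T$, the antiferromagnetic chain always forms singlets.
* Below $\Gamma_T$, the mixed chain chooses $|a-b|$ or $\min(a+b,k-a-b)$ with equal probability, because the remaining signs stay independent and fair.
* Above $\Gamma_T$, the probability of $c$ is $d_c/(d_ad_b)$.

In each regime write $(f\circ g)_c=\sum_{a,b}f_ag_b\Pr(c|a,b)$.

Weight each configuration at scale $\Gamma$ by $z^{N-1}e^{-q\Lambda}$ and sum over $N$. For $n\ge2$ anyons, the resulting density is

$$E_{a_1}\,g_{a_2}\cdots g_{a_{n-1}}\,E_{a_n}\prod_{j=1}^{n-1}P(\zeta_j),$$

provided that, for $c\ne0$,

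$$\begin{aligned}
\partial_\Gamma P&=\partial_\zeta P+(g\circ g)_0\,P(0)\,P\star P,\\
\partial_\Gamma g_c&=P(0)\,(g\circ g)_c,\\
\partial_\Gamma E_c&=P(0)\,(E\circ g)_c+P(0)\,(E\circ g)_0\,g_c\int_0^\infty\! P(\zeta)e^{-q\zeta}d\zeta .
\end{aligned}\tag{4}$$

Here $\star$ is convolution in $\zeta$. The four gain terms describe interior singlets, interior nonsinglet fusions, nonsinglet fusions at an end, and end singlets. The only loss is the flux through $\zeta_j=0$, which is contained in $\partial_\zeta$. The product thus solves the forward equation of the process, whose solution is unique at each order in $z$.

Initially $P=(z/W)e^{-\zeta/W}$, and $g$ and $E$ are unit masses on the bare spin. Substitution shows that

$$P=ue^{-\lambda\zeta},\qquad E_c=g_c\,\frac{W^{-1}+q}{\lambda+q}.$$

Define $\bar g=\sum_cg_c$, the singlet probability $p=(g\circ g)_0/\bar g^2$, and $r=u\bar g/\lambda$. With dots denoting $\partial_\Gamma$,

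$$\dot u=-\lambda u,\quad \dot\lambda=-p\lambda^2r^2,\quad \dot{\bar g}=(1-p)\lambda r\bar g,\quad \dot r=-\lambda r(1-r)(1+pr).\tag{5}$$

Since $\lambda(1-r)$ increases, $r$ decreases from $z$ to $0$. Now put

$$w=\frac1\lambda,\qquad \mu=\frac{(1-z)\,\bar g\,w^2}{W^2(1-r)}.$$

Then $\mu(0)=1$ and $\dot\mu=-p\lambda r(1-r)\mu$. So $\mu(\Gamma)$ is the tail probability of a random variable $\Gamma_*$, which has an atom at infinity.

**Proposition.** *For $0<z<1$, $q\ge0$ and any temperature,*

$$\mathbb E\,e^{-q\Lambda}=\mathbb E\left[\frac{1+qW}{1+q\,w(\Gamma_*)}\right]^2.\tag{6}$$

*Proof.* Let $R=(W^{-1}+q)^2/(\lambda+q)^2$. The process ends either by decimating the last two anyons, or by forming one of two possible singlets among the last three. The total flux is

$$u\bar g^2R\Big[1+\frac{2p\lambda r}{\lambda+q}\Big]=\partial_\Gamma(\bar gR)+p\lambda r\,\bar gR .$$

Integrating and adding the $N=1$ term gives

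$$\mathbb E\,e^{-q\Lambda}=(1-z)\Big[(\bar gR)(\infty)+\int_0^\infty p\lambda r\,\bar gR\,d\Gamma\Big].$$

This is Eq. (6), by the expressions for $\mu$ and $\dot\mu$. ∎

### B. Scaling function of the Fibonacci chain

For $k=3$, $p$ is constant in each regime. Below $\Gamma_T$ it is $p_0=1$ (antiferromagnetic) or $p_0=1/2$ (mixed). Above $\Gamma_T$ it is $p_\infty=\varphi^{-2}$. Define

$$\psi=\frac p{1+p},\qquad \chi(r)=\frac{1-r}{1+pr},\qquad \ell(r)=(1+pr)\,\chi(r)^\psi,$$

with subscripts $0$ and $\infty$ for the two regimes. By Eq. (5), within each regime,

$$\frac{w}{\ell(r)}=\text{const},\qquad \frac{\mu}{1+pr}=\text{const},\qquad d\Gamma=\frac w\ell\,\frac{\chi^{\psi-1}d\chi}{1-\chi}.\tag{7}$$

Let $\mathcal I(\chi)=\int_0^\chi t^{\psi_0-1}dt/(1-t)$. For $\beta\ge1$, the value $\rho$ of $r$ at $\Gamma_T$ solves

$$\mathcal I(\chi_0(\rho))-\mathcal I(\chi_0(z))=\ell_0(z)\,\Gamma_T/W .\tag{8}$$

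Since $w$, $\mu$ and $r$ are continuous at $\Gamma_T$, Eqs. (6)–(8) solve the process completely.

The thermal length is $N_T=(p_0\Gamma_T/W)^{1/\psi_0}$. Set $1-z=\sigma/N_T$ and let $N_T\to\infty$. Equation (8) becomes

$$\mathcal I(\chi_0(\rho))=\kappa/p_0,\qquad \kappa=(1+p_0)^{1-\psi_0}\sigma^{\psi_0}.\tag{9}$$

**Theorem 2.** *Let $W,\beta\to\infty$ with $N_T\to\infty$ and $N_T^3/W\to0$. Let $N$ be geometric with mean $N_T/\sigma$. In exact Boltzmann-sampled eigenstates of the Fibonacci chain,*

$$\frac{-\ln|C_{1N}|}{p_0\ln\beta}\ \longrightarrow\ \omega(r)\,(\xi_1+\xi_2)\quad\text{in distribution.}\tag{10}$$

*Here $\xi_1,\xi_2,r$ are independent, and the $\xi_i$ are unit exponentials. With $\rho$ given by Eq. (9), for $0\le s\le1$,*

$$\Pr(r\le s)=\frac{1+p_0s}{1+p_0},\qquad\omega(s)=\frac{\ell_0(s)}\kappa\qquad(s\ge\rho),$$

$$\Pr(r\le s)=\frac{1+p_0\rho}{1+p_0}\,\frac{1+p_\infty s}{1+p_\infty\rho},\qquad\omega(s)=\frac{\ell_0(\rho)}\kappa\,\frac{\ell_\infty(s)}{\ell_\infty(\rho)}\qquad(s\le\rho).$$

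*Proof.* Insert Eq. (7) into Eq. (6) and replace $q$ by $q/(p_0\Gamma_T)$. The right side tends to $\mathbb E(1+q\omega)^{-2}$, the Laplace transform of the limit in Eq. (10). In Theorem 1, the failure probability averaged over $N$ tends to zero, and $KN/\ln\beta\to0$ in probability. ∎

The conditions of the theorem amount to $W\ll\ln\beta\ll W^{1+\psi_0/3}$. The mean of the limit is

$$F(\sigma)=\frac{2}{(1+p_0)\kappa}\left[p_0\!\int_\rho^1\!\ell_0\,dr+\frac{(1+p_0\rho)\,\ell_0(\rho)}{(1+p_\infty\rho)\,\ell_\infty(\rho)}\Big(1+p_\infty\!\int_0^\rho\!\ell_\infty\,dr\Big)\right].\tag{11}$$

To pass to fixed length, let $\Gamma_{\rm E}$ be Euler's gamma function, and define an amplitude $\mathcal A$ and a function $f$ by

$$\mathcal A(p)=\frac{2\big(1+p\int_0^1\ell\,dr\big)}{(1+p)^{2-\psi}\,\Gamma_{\rm E}(1+\psi)},\qquad F(\sigma)=\sigma\!\int_0^\infty\! e^{-\sigma x}\mathcal A(p_0)\,x^{\psi_0}f(x)\,dx.\tag{12}$$

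The continuity theorem for Laplace transforms then gives the typical correlation $C_{\rm typ}\equiv e^{-\mathbb E\Lambda}$:

$$-\ln C_{\rm typ}(N)\simeq\mathcal A(p_0)\,W N^{\psi_0}f(N/N_T).\tag{13}$$

This holds after averaging over any fixed window of $x=N/N_T$. In the antiferromagnetic chain, the average includes both parities of $N$.

Appendix C shows that $f$ is smooth, that $f-1$ vanishes faster than any power as $x\to0$, and that

$$f(x)=\frac{\mathcal A(p_\infty)}{\mathcal A(p_0)}\,x^{\psi_\infty-\psi_0}\,\big[1+O(1/x)\big],\qquad x\to\infty.\tag{14}$$

The estimate of Ref. [8] for the mixed chain has the same exponents but a different shape. It is not smooth at $x=1$, and its relative correction at large $x$ is $x^{-\psi_\infty}$. Its amplitude is $(2+\varphi)/3\approx1.21$, whereas Eq. (14) gives $\approx1.04$.

### C. Mean correlations

We keep $k=3$. By (R1), $C_{ij}$ vanishes in a tree state unless the effective anyons containing $i$ and $j$ eventually fuse with each other. That fusion contributes $1/\varphi$ for a singlet and $-1/\varphi^2$ otherwise. Each earlier fusion of either anyon contributes $-1/\varphi$.

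For the moment of order $\nu\ge1$, put $y=\varphi^{-\nu}$. In the last line of Eq. (4), we drop the second term and multiply the first by $y$. This gives $E=\bar g^{\,y}$, so

$$\sum_{N\ge2}z^{N-1}\,\mathbb E|C^{\rm tree}_{1N}|^\nu=\int_0^\infty y\,[p+(1-p)y]\,u\,\bar g^{\,2y}\,d\Gamma.\tag{15}$$

Define

$$\alpha=\frac{(1-p)(2y-1)}{1+p},\qquad b=\frac{y\,[p+(1-p)y]}{1+p},\qquad Z=\frac{\chi_0(\rho)}{\chi_0(z)},$$

with $\rho$ given by Eq. (8). Equation (5) gives $\bar g^{\,2y-1}\propto\chi^\alpha$ and $u\bar g\,d\Gamma=d\chi/[(1+p)\chi]$. The integral therefore equals

$$b_0\,\frac{Z^{\alpha_0}-1}{\alpha_0}+b_\infty Z^{\alpha_0}\,\frac{\chi_\infty(\rho)^{-\alpha_\infty}-1}{\alpha_\infty},\tag{16}$$

where $\alpha=0$ is understood as a limit.

In the scaling limit, Eq. (16) is a constant plus $N_T^{\alpha_0}$ times a function of $\sigma$. The moment is thus $N^{-\eta_0}$ times a universal function of $N/N_T$, again on averaging over windows. The singularity at $z=1$ gives the exponents $\eta=1-\alpha$:

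$$\eta_0^{\rm AF}=1,\qquad \eta_0^{\rm mixed}=1+\frac{1-2\varphi^{-\nu}}3,\qquad \eta_\infty=1+\frac{1-2\varphi^{-\nu}}{\sqrt5}.\tag{17}$$

By Theorem 1, the moments in exact eigenstates differ from these by $O(\nu N^2(N+\ln W)/W)$. This is negligible for $N\le W^{1/5}$.

Now take two sites at distance $L=N-1$, with both ends of the chain far away. The two outer parts evolve independently of the inner part until a singlet removes one of the two sites. Each outer bond is decimated at the $z=1$ rate $\lambda=(W+\int_0^\Gamma p\,d\Gamma')^{-1}$. The bulk moments are therefore given by Eq. (15), with the integrand multiplied by

$$\exp\left[-2\int_0^\Gamma\frac{1-(1-p)y}{W+\int_0^{\Gamma'}p\,d\Gamma''}\,d\Gamma'\right].\tag{18}$$

At a fixed point and on scales $\Gamma\sim WL^\psi$, this factor is of order $L^{-\eta}$, which doubles the exponents. Setting $y=1$ recovers the ground-state survival exponents $2\psi$ and $4\psi$ of Ref. [13].

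### D. Higher levels

For $k\ge5$ the distribution of spins also flows, so $p$ is no longer constant. The flow can still be integrated, because each product $\circ$ is commutative and associative.

Suppose a regime starts with values $w_0,r_0,\mu_0$ and spin distribution $\pi$. Rescale $g$ and $u$ so that $\bar g=1$ there. Define

$$Y(t)=\sum_{l\ge0}t^l\pi^{\circ l},\qquad G=Y_0,\qquad U=\exp\int_0^t\frac{G(t')-1}{t'}dt',$$

where $Y_0$ is the vacuum component. For $0\le t<r_0$, the solution is

$$g_c=\frac{Y_c}{tU^2},\qquad u=\frac{(r_0-t)U}{w_0},\qquad\lambda=\frac{r_0-(r_0-t)G}{w_0\,tU},\qquad\frac{d\Gamma}{dt}=\frac{w_0U}{r_0-t}.\tag{19}$$

To check this, use $t\partial_tY=Y\circ Y-Y$ and $dt/d\Gamma=u/U^2$, together with

$$(g\circ g)_{c\ne0}=\frac{(Y\circ Y-2GY)_c}{t^2U^4},\qquad (g\circ g)_0=\frac{t\partial_tG+G-G^2}{t^2U^4}.$$

Differentiation gives $\dot g_c=u(g\circ g)_c$, $\dot u=-\lambda u$ and $\dot\lambda=-u^2(g\circ g)_0$, as required. It follows that

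$$\frac\mu{\mu_0}=\frac{1-(1-t)G}{r_0-(r_0-t)G},\qquad r=\frac{r_0-t}{1-t}\,\frac{\mu}{\mu_0}.\tag{20}$$

The function $G$ is explicit in each regime. Below $\Gamma_T$ it counts returns of a random walk on $\mathbb Z_2$ (antiferromagnetic) or $\mathbb Z_k$ (mixed). Above $\Gamma_T$ it follows from the Verlinde formula:

$$G_{\rm AF}=\frac1{1-t^2},\qquad G_{\rm mixed}=\frac1k\sum_{j=0}^{k-1}\frac1{1-t\cos(2\pi j/k)},$$

$$G_\infty=\frac4{k+2}\sum_b\frac{\sin^2\theta_b}{1-ty_b},\qquad y_b=\sum_a\pi_a\frac{\sin[(2a+1)\theta_b]}{d_a\sin\theta_b}.$$

Near $t=1$ we have $G\simeq\psi/(1-t)$ and $U\simeq U_*(1-t)^{-\psi}$, which defines $U_*$. The three values of $\psi$ are $1/2$, $1/k$ and $4\sin^2\theta/(k+2)$, in agreement with Refs. [2,4,7]. Put $p=\psi/(1-\psi)$ for each regime.

Now let $r_0\to1$ at fixed $\chi=(1-r_0)/(1-t)$. Equations (19) and (20) give

$$r\to\frac{1-\chi}{1+p\chi},\qquad\frac\mu{\mu_0}\to\frac1{1+p\chi},\qquad w\simeq w_0U_*(1-r_0)^{-\psi}\ell(r),$$

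and $d\Gamma$ takes the form in Eq. (7). This is the constant-$p$ solution, with $w_0$ multiplied by $U_*(1+p)^{1-\psi}$. The spin distribution, which is proportional to $Y_c$, tends to a limit $\pi_*$. It is concentrated on the bare spin for the antiferromagnetic chain and is uniform on the nonzero spins for the mixed chain.

Applying this limit below $\Gamma_T$, and Eqs. (19) and (20) above it, the proof of Theorem 2 gives the following.

**Theorem 3.** *Theorem 2 holds for every prime $k+2\ge5$, with two changes. In $N_T$, replace $W$ by $WU_*(1+p_0)^{1-\psi_0}$, with $U_*$ from the ground-state regime. For $s\le\rho$, replace the factors $(1+p_\infty s)/(1+p_\infty\rho)$ and $\ell_\infty(s)/\ell_\infty(\rho)$ by $\mu/\mu_0$ and $w/w_0$ from Eqs. (19) and (20). These are evaluated at $r=s$, with $r_0=\rho$, $G=G_\infty$ and $\pi=\pi_*$.*

## V. Conclusion

We have derived the finite-temperature crossover of random anyon chains for exact eigenstates with exact Boltzmann weights. It holds for the Fibonacci chain and an infinite family of higher levels, starting from either ground-state fixed point. The result is a full distribution, which replaces the earlier estimate of a typical value.

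Several limits remain. Theorem 1 requires $N\ll W^{1/3}$, and the exponent is probably not optimal. The closed forms use the exponential distribution of $\gamma_j$, although Theorem 1 needs only a hazard rate at most $1/W$. For bulk correlations we have the moments but not the typical value.

Primality enters only through $Q^c_{ab}\ne0$, and some such condition is needed. At $k=4$, the first-order coupling vanishes for the fusion $1\otimes1\to1$, so the decimation rules themselves have to be modified.

## Appendix A: Anyon identities

*The eigenvalues do not vanish.* Write $-\cos\theta_a=\cos[2\pi m_a/(k+2)]$ with $m_a=(k+1)/2-a$. The $m_a$ are distinct up to sign modulo $k+2$. With $\xi=e^{2i\theta}$, the equation $Q^c_{ab}=0$ reads

$$\sum_{\pm,\pm}\xi^{\pm m_0\pm m_c}=\sum_{\pm,\pm}\xi^{\pm m_a\pm m_b}.$$

For prime order, the only rational relation among the roots of unity is that their sum vanishes. Both sides have four terms, so the two multisets of exponents coincide modulo $k+2$. Taking half-sums gives $m_0\equiv\pm m_a$ or $\pm m_b$. This is impossible for $a,b\ne0$.

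*Proof of (R1).* A line passing in front of the pair slides over $V_c$, which gives the first case. The second is Eq. (1).

In the third case, braid the other anyon next to the pair. This commutes with $V_c$, so we may assume it is adjacent to the member $b$ that emits the line. The space $\mathrm{Hom}(c,c\otimes1)$ is zero for $c=0$ and one-dimensional otherwise. The result is therefore a multiple of $Q'$, and whether it vanishes does not depend on the other anyon.

Give that anyon spin $c$ and take total charge $0$. It must then fuse with $b$ to $a$, so $B_1=Q^a_{bc}/Q^0_{cc}\ne0$. For Fibonacci anyons this is $-\varphi^{-2}/\varphi^{-1}$.

*Proof of (R2).* A singlet that emits a spin-1 line has charge 1. In $V_0^\dagger Q_LQ_RV_0$ the pair forms a bubble on a spin-1 line. The bubble is nonzero because $1\in a\otimes a$. For bare anyons, the Temperley–Lieb relations give $B_2=1/(4\cos^2\theta)$.

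*Proof of (R3).* The operator $Q_{13}$ is $Q_{23}$ conjugated by the exchange of anyons 1 and 2. The eigenvalues of this exchange in channels 1 and 0 have ratio $-e^{\pm2i\theta}$. Hence

$$V_0^\dagger\{Q_{13},Q_{23}\}V_0=-2\cos2\theta\;V_0^\dagger Q_{23}^2V_0\neq0 .$$

## Appendix B: Proof of the lemma

**A weighted norm.** Set $\Omega=1$. Give bond $j\neq i$ the weight $x_j=|J_j|/\delta\le1$, and put $x_i=1$. For a family $A=(A_I)$ of local terms or of line terms, define

$$\|A\|_*=\sum_I\frac{\|A_I\|}{x(I)},\qquad x(I)=\prod_{j\in I}x_j .$$

This bounds the operator norm of $\sum_IA_I$. A term acting on anyon $i$ or $i+1$ can be relabeled by $I\cup\{i\}$ at no cost, and we always do so before projecting.

A local term commutes with any term that acts on none of its anyons. Otherwise we label the commutator by $I\cup I'$, which is again an allowed label. Since $x(I\cup I')\ge x(I)x(I')$,

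$$\|[A,A']\|_*\le2\|A\|_*\|A'\|_* .$$

Write $H-E_0=H_0+H_1+H_2$. Here $H_0$ contains the single-bond terms on bond $i$, $H_1$ the other single-bond terms, and $H_2$ the rest. Write $X=X_1+X_2$ with $X_1=mQ_{1n}+X_\emptyset$. There are at most $N^2$ labels, so with $\tau=N\delta$,

$$\|H_1\|_*=O(\tau),\qquad\|H_2\|_*\le\tau^3,\qquad\|X_2\|_*\le|m|\tau^2 .$$

**The rotation.** We have $H_0=\sum_ce_c\Pi_c$, where the $\Pi_c$ are channel projectors and $e_c=-J_iQ^c_{ab}+O(\epsilon)$. The gaps between the $e_c$ are bounded below. Define termwise

$$\mathcal LA=\sum_{c\ne c'}\frac{\Pi_cA\Pi_{c'}}{e_c-e_{c'}}.$$

This map is bounded in $\|\cdot\|_*$, and $[\mathcal LA,H_0]$ is minus the off-diagonal part of $A$. Now

$$e^S(H-E_0)e^{-S}=H_0+[S,H_0]+\mathcal K(S),$$

$$\mathcal K(S)=e^{\mathrm{ad}S}(H_1+H_2)+\sum_{l\ge2}\frac{(\mathrm{ad}S)^lH_0}{l!}.$$

The map $S\mapsto\mathcal L\mathcal K(S)$ preserves a ball of anti-Hermitian families of radius $O(\tau)$. Its Lipschitz constant there is $O(\tau)$. Its fixed point $S$ removes the off-diagonal part exactly, so $H'=E_0+e_c+V_c^\dagger\mathcal KV_c$. This proves (i).

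With $S^{(1)}=\mathcal LH_1$ we have $S=S^{(1)}+O(\tau^2)$. Hence, in the norm $\|\cdot\|_*$,

$$\begin{aligned}\mathcal K&=H_1+[S^{(1)},H_1]+\tfrac12[S^{(1)},[S^{(1)},H_0]]+O(\tau^3),\\ e^SXe^{-S}&=X_1+[S^{(1)},X_1]+O(|m|\tau^2).\end{aligned}$$

**Projection.** Under $A\mapsto V_c^\dagger AV_c$, bond $i$ leaves every label. For $c=0$, the bonds $i\pm1$ leave as well. A label that contained both acquires the new bond, to which we give the weight $x_{i-1}x_{i+1}$. Local terms with an empty label become constants, and line terms remain line terms. The projection therefore does not increase $\|\cdot\|_*$.

For an end singlet we gain more. Take $i=1$ and $n\ge3$; the other end is symmetric. A line term whose label omits bond 2 projects to zero, because a spin-1 line cannot end on the vacuum. The norm of the projected line terms thus carries an extra factor $x_2$.

**Leading terms.** On a surviving bond $j$, $H_1$ gives rule (R1) with error at most $\epsilon|J_j|$. The rest of $\mathcal K$ contributes $O(\tau^2)x_j=O(N^2\delta)|J_j|$.

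On a new bond, let $H_L,H_R$ be the terms of $H_1$ on bonds $i\mp1$. The second-order terms containing both bonds give

$$\sum_{c\ne0}\frac{V_0^\dagger(H_L\Pi_cH_R+H_R\Pi_cH_L)V_0}{e_0-e_c}.$$

By (R2), this is $-J'Q'$ up to $O(\epsilon)|J_{i-1}J_{i+1}|$. The remainder is $O(\tau^3)x_{i-1}x_{i+1}=O(N^3\delta)|J_{i-1}J_{i+1}|$.

For $X$, suppose first that the step is not an end singlet with $n\ge3$. Then $X_1$ gives $m'$ by (R1), with error $O(\epsilon+\tau)|m|$.

For an end singlet with $n\ge3$, $X_1$ projects to zero. The commutator $[S^{(1)},X_1]$ gives a nonzero constant times $mJ_2/J_1$, by (R2) if $n\ge4$ and by (R3) if $n=3$. The error is

$$O(\epsilon)|mJ_2|+O(\tau^2)|m|x_2=O(\epsilon+N^2\delta)|mJ_2|.$$

This proves (iii) and the bounds on $h'_{\{j\}}$ and $X'_\emptyset$.

**Longer terms.** Every new weight satisfies $x'_j=O(|J'_j|/\delta^2)$. For $|I|\ge2$ we have $|I|\le2(|I|-1)$, so for small $\delta$,

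$$\|h'_I\|\le x'(I)\le\delta^{-5(|I|-1)}\prod_{j\in I}|J'_j| .$$

For $I\ne\emptyset$,

$$\|X'_I\|=O(|m'|/\delta)\,x'(I)\le|m'|\prod_{j\in I}\frac{|J'_j|}{\delta^5}.$$

These are the required bounds with $M'=\delta^5$, which completes (ii). ∎

## Appendix C: Properties of the scaling function

At fixed $\Gamma$, the quantity $r=\bar g\int P\,d\zeta$ is a power series in $z$ with nonnegative coefficients summing to one. Its scaling limit $\rho(\sigma)$ is therefore the Laplace transform of a probability law, and $|\rho|\le1$ for $\operatorname{Re}\sigma\ge0$.

Equation (9) shows that $\rho=1-\sigma+O(\sigma^2)$ is analytic near $\sigma=0$, and that

$$\frac{d\ln\rho}{d\kappa}=-\frac1{p_0}(1-\rho)^{1-\psi_0}(1+p_0\rho)^{\psi_0}.$$

For $|\rho|\le1$ and $\rho\neq\pm1$, the arguments of $1-\rho$ and $1+p_0\rho$ have opposite signs and moduli below $\pi/2$. Since $\psi_0\le1/2$, the product of the two powers has argument below $(1-\psi_0)\pi/2$ in modulus. Also $|\arg\kappa|\le\psi_0\pi/2$.

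Hence $|\rho|$ strictly decreases along every ray in the closed right half-plane. Once $|\rho|<1$, the rate of decrease of $\ln|\rho|$ in $|\kappa|$ is bounded away from zero. So $\rho$ is analytic at each point of this half-plane and decays exponentially in $|\sigma|^{\psi_0}$.

Setting $\rho=0$ in Eq. (11) gives the transform of $f=1$. The difference between $F$ and this term decays faster than any power of $|\sigma|$, as do its derivatives. By the Bromwich formula, $x^{\psi_0}(f-1)$ is smooth and vanishes to all orders at $x=0$.

Near $\sigma=0$, Eq. (11) has the form

$$F=\sigma^{-\psi_\infty}F_1(\sigma)+\sigma F_2(\sigma),$$

with $F_1,F_2$ analytic and $F_1(0)=\mathcal A(p_\infty)\Gamma_{\rm E}(1+\psi_\infty)$. This is the only singularity on the imaginary axis, so it determines the large-$x$ expansion. Inverting term by term gives Eq. (14).
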